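\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\varUpsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\W}{\mathcal W}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Fi}{\mathcal I}
\newcommand{\Loc}{\mathscr S}
\newcommand{\Q}{\mathscr Q}
\newcommand{\dom}{\operatorname{Dom}}

\begin{document}
\title{Sharp Ricci curvature bounds\\ for Poisson and Gibbs spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a repulsive Gibbs point process over a complete and separable metric space, for instance one given by a non-negative pair potential, and let $\eps$ be its Dobrushin constant. We study its entropic Ricci curvature for the non-local Benamou--Brenier distance. The best bound known so far is $(1-\eps)/2$, for $\eps<1$. Assuming neither finite range nor continuity of the interaction, we prove that:
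\begin{itemize}
\item for $\eps\le 1/2$ the curvature is at least $1/2$, and it equals $1/2$ if $\pi$ is Poisson or if the activity has no atoms;
\item the curvature stays positive past the Dobrushin threshold, namely for $\eps<13/12$;
\item for every finite $\eps$, the Glauber semi-group is an EVI gradient flow of the relative entropy.
\end{itemize}
\end{abstract}
\tableofcontents

\section{Introduction}
Lower bounds on Ricci curvature can be expressed as convexity of the entropy along the geodesics of optimal transport \cite{Stu,LV}. For Markov chains the same definition applies, once the Wasserstein distance is replaced by a non-local dynamical distance $\W$ \cite{Maa,Mie,EM}. Dello Schiavo, Herry and Suzuki \cite{DHS} built this geometry on the configuration space and obtained a positive curvature bound for Poisson measures. Erbar, Huesmann and Stange \cite{EHS} recently treated repulsive point processes of finite range, with the bound $(1-\eps)/2$ under the Dobrushin condition $\eps<1$.

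This bound deteriorates as soon as the points interact, and it vanishes at $\eps=1$. We show that a repulsion of size $\eps\le1/2$ costs no curvature at all, which determines the curvature exactly, and that positivity persists beyond $\eps=1$.

\subsection{Main results}
Let $X$ be a complete and separable metric space, $B_n$ the ball of radius $n$ around a fixed point, and $m\neq0$ a Borel measure finite on bounded sets. Let $\Y$ be the space of counting measures on $X$ finite on bounded sets, and write $\eta_B$ for the restriction of $\eta\in\Y$ to $B$. The interaction is given by a measurable \emph{Papangelou intensity} $r\colon\Y\times X\to[0,1]$ with the following properties.
\begin{itemize}
\item[(R1)] $r(\varnothing,x)=1$, the product $r(\eta,x)r(\eta+\delta_x,y)$ is symmetric in $x,y$, and $r(\eta_{B_n},x)\to r(\eta,x)$.
\item[(R2)] For some symmetric measurable $f\colon X^2\to[0,1]$ and some $\eps<\infty$,
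\[
(1-f(x,y))\,r(\eta,x)\le r(\eta+\delta_y,x)\le r(\eta,x),\qquad \sup_x\int f(x,y)\,m(\mathrm dy)\le\eps .
\]
\item[(R3)] For finite $\eta$, we have $\int\big(r(\eta-\delta_y,x)-r(\eta,x)\big)\,\eta(\mathrm dy)\le1-r(\eta,x)$.
\end{itemize}
We fix any \emph{Gibbs measure} $\pi$ for $(r,m)$, see \eqref{e:gnz}. The Poisson measure corresponds to $r\equiv1$ and $\eps=0$.

A symmetric pair potential $\phi\colon X^2\to[0,\infty]$ corresponds to $f=1-e^{-\phi}$ and $r(\eta,x)=\prod_{y\in\eta}(1-f(x,y))$. Here (R3) says that, for independent events of probabilities $f(x,y)$, the probability that at most one occurs is at most $1$. Hard spheres are included. So is the repulsive area interaction $r(\eta,x)=\exp(-\beta|K_x\cap\bigcup_{y\in\eta}K_y|)$, with $K_x$ a ball around $x\in\mathbb R^d$ and $f=1-e^{-\beta|K_x\cap K_y|}$. For it, (R3) holds because the parts of $K_x$ covered by a single $K_y$ are disjoint and $s\mapsto e^s-1$ is superadditive. In these examples the least $\eps$ is the Dobrushin constant $\sup_{\eta,x}\int|r(\eta,y)-r(\eta+\delta_x,y)|\,m(\mathrm dy)$ of \cite{EHS}.

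Write $\Ent$ and $\Fi$ for the entropy and the Fisher information relative to $\pi$, and $\sP^\star$ for the dual semi-group of the dynamics with birth rate $r\,m$ and death rate $1$. Let $\Q\supset\dom\Ent$ be the set of locally integrable and locally absolutely continuous point processes (Section~\ref{s:pp}). Set
\begin{equation}\label{e:kappa}
\kappa=\kappa(\eps):=\begin{cases}1/2,&\eps\le1/2,\\ (13-12\eps)/14,&1/2\le\eps\le13/12,\\ (1-\eps)(2+\eps)/2,&\eps>13/12.\end{cases}
\end{equation}

\begin{theorem*}
Under \textup{(R1)--(R3)}, the following hold.
\begin{itemize}
\item (Theorem~\ref{t:W}) $(\Q,\W)$ is a complete geodesic extended metric space.
\item (Theorem~\ref{t:contr}) For $\mu_0,\mu_1\in\Q$ and $t\geq0$, we have $\W(\sP^\star_t\mu_0,\sP^\star_t\mu_1)\le e^{-\kappa t}\W(\mu_0,\mu_1)$.
\item (Theorem~\ref{t:evi}) For $\xi\in\dom\Ent$ and $\W(\mu,\xi)<\infty$,
\begin{equation}\label{e:evi}\tag{EVI}
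\Ent(\sP^\star_t\mu)+\frac12\frac{\mathrm d^+}{\mathrm dt}\W^2(\sP^\star_t\mu,\xi)+\frac\kappa2\W^2(\sP^\star_t\mu,\xi)\le\Ent(\xi),\qquad t>0.
\end{equation}
\item (Theorem~\ref{t:ineq}) $\Ent$ is $\kappa$-convex along every geodesic. For $\mu\in\dom\Ent$ with $\W(\mu,\pi)<\infty$,
\begin{equation}\label{e:hwi}
\Ent(\mu)\le\W(\mu,\pi)\sqrt{\Fi(\mu)}-\frac\kappa2\W^2(\mu,\pi).
\end{equation}
If $\eps<13/12$ and $\pi$ is an extremal Gibbs measure, which is automatic for $\eps<1$, then
\begin{equation}\label{e:tal}
\frac\kappa2\W^2(\mu,\pi)\le\Ent(\mu)\le\frac1{2\kappa}\Fi(\mu),\qquad\mu\in\dom\Ent.
\end{equation}
\item (Theorem~\ref{t:sharp}) Let $\eps\le1/2$, and assume that $r\equiv1$ or that $m$ has no atoms. Then each of the above inequalities becomes false if $\kappa=1/2$ is replaced by a larger number.
\end{itemize}
\end{theorem*}

In particular, Wu's inequality $\Ent\le\Fi$ \cite{Wu} holds with its Poisson constant whenever $\eps\le1/2$. We do not claim that the thresholds $1/2$ and $13/12$ are optimal. By Proposition~\ref{t:upper}, they cannot be raised above $1$ and $4$.

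\begin{remark}
The March 2023 version of \cite{DHS} states the Poisson results with curvature $1$ and with $\W^2\le\Ent$. Theorem~\ref{t:sharp} shows that these constants must be $1/2$ and $\W^2\le4\Ent$. The value $1/2$ is also the one with which \cite{EHS} quotes and recovers that result. The curvature $1$ comes from the proof of \cite[Lem.~5.4]{DHS}, which treats $(\sP_t\rho)(\cdot+\delta_x)$ as $\sP_t(\rho(\cdot+\delta_x))$. Our proofs use no result of \cite{DHS} or \cite{EHS}.
\end{remark}

\subsection{Summary of our argument}
The Bochner formula for the dynamics has three parts: a non-negative second-order term, a diagonal term, and an interaction term. Dropping the first and estimating the last pair by pair leads to $(1-\eps)/2$.

We write the second-order term as an exact integral of squares (Lemma~\ref{t:bochner}) and keep it. In the interaction term, we complete the square over all neighbours of a point at once. This leaves a remainder that involves two points $x,y$ with a common neighbour, and the second-order term moves it from the configuration $\eta$ to $\eta+\delta_y$. After this move, a site near $x$ is charged in two cases: when it is free, and when exactly one point blocks it. Condition (R3) expresses that these cases are mutually exclusive, so the diagonal term can pay for both.

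To reach infinite volume, we approximate by dynamics with empty boundary condition. They preserve local functions, and repulsion makes their gradient estimates applicable to infinite configurations.

\subsection{Related works}
\subsubsection{Entropic curvature of interacting systems}
Curvature bounds for weakly interacting finite chains are proved in \cite{FM,EHMT,Ped}. The closest work is \cite{EHS}, which obtains $(1-\eps)/2$ by discretization, first on boxes and then per unit volume for stationary processes, following the Poisson case \cite{HS}. Our constant is strictly larger for $0<\eps<1$, and at least twice as large for $1/2\le\eps<1$. Our assumptions cover the pair, hard-core and area interactions given there as examples. On the other hand, \cite{EHS} needs neither (R3) nor the kernel $f$, and we do not discuss quantities per unit volume.

\subsubsection{Glauber dynamics in the continuum}
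The dynamics is constructed in \cite{KL,GK}. In bounded domains, \cite{DPP} proves $(1-\eps)\Ent\le\Fi$ for non-negative pair potentials by a Bochner argument. Spectral gap and uniqueness are known well beyond the Dobrushin regime \cite{KKO,GJ}. For translation-invariant non-negative pair potentials on $\mathbb R^d$, uniqueness holds for $\eps<e$ \cite{MP}, so extremality in \eqref{e:tal} is then no restriction. Inequalities of Wu type under ultra-log-concavity appear in \cite{CW}.

\subsubsection{From gradient estimates to gradient flows}
The gradient estimate with logarithmic mean, and the reverse Poincar\'e inequality it implies, are studied for finite chains in \cite{EF}. Our passage to \eqref{e:evi} adapts the deformation of curves of \cite{DS}, also used in \cite{DHS}, the regularization scheme of \cite{AGS}, and the entropy--cost argument of \cite{BGL}. See \cite{Wir} for an abstract result of this kind.

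\subsection{Outline of the paper}
Section~\ref{s:pp} collects preliminaries. Section~\ref{s:dyn} contains the central estimate, Proposition~\ref{t:key}, and constructs the semi-group. Section~\ref{s:ce} studies $\W$. Section~\ref{s:ricci} proves the curvature bounds and their optimality. The Appendix verifies an inequality in one real variable.

\section{Preliminary results for point processes}\label{s:pp}
\subsection{Campbell measures and Gibbs measures}
A function $F$ on $\Y$ is \emph{$B$-local} if $F(\eta)=F(\eta_B)$, and \emph{local} if this holds for a bounded $B$. Let $\Loc$ be the space of bounded measurable local functions. A probability measure $\mu$ on $\Y$ has intensity $I_\mu(B):=\int\eta(B)\dd\mu$ and reduced Campbell measure $C_\mu(u):=\iint u(\eta-\delta_x,x)\,\eta(\mathrm dx)\mu(\mathrm d\eta)$. We write $\mu\in\mathscr P_1$ if $I_\mu$ is finite on bounded sets. That $\pi$ is a Gibbs measure means that
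\begin{equation}\label{e:gnz}
C_\pi=r\,\pi\otimes m .
\end{equation}
Thus functions that agree $\pi$-a.e.\ agree at both $\eta$ and $\eta+\delta_x$ for $C_\pi$-a.e.\ $(\eta,x)$.

Let $\Y_n\subset\Y$ be the set of configurations in $B_n$, and $\mu_{|n}$ the law of $\eta_{B_n}$ under $\mu$. Define a probability measure on $\Y_n$ by
\[
\pi_n(F):=\frac1{Z_n}\sum_{j\ge0}\frac1{j!}\int_{B_n^j}F\Big(\sum_{i\le j}\delta_{x_i}\Big)\prod_{i\le j}r\Big(\sum_{l<i}\delta_{x_l},x_i\Big)\dd m^{\otimes j}.
\]
It satisfies \eqref{e:gnz} with $m$ restricted to $B_n$. Applying \eqref{e:gnz} $j$ times on $\{\eta(B_n)=j\}$, and using that $r$ is decreasing, gives $\pi_{|n}\le Z_n\pi_n$. So $\eta(B_n)$ has all exponential moments under $\pi$, and
\[
\Q:=\{\mu\in\mathscr P_1:\mu_{|n}\ll\pi_n\text{ for all }n\}
\]
contains the domain of the entropy
\begin{equation}\label{e:DV}
\Ent(\mu):=\sup_{F\in\Loc}\big(\mu(F)-\log\pi(e^F)\big).
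\end{equation}
As usual, $\Ent(\rho\pi)=\int\rho\log\rho\dd\pi$, and $\Ent(\mu)=\infty$ if $\mu\not\ll\pi$. With $\D_xF(\eta):=F(\eta+\delta_x)-F(\eta)$, the Fisher information is $\Fi(\rho\pi):=\int\D\rho\,\D\log\rho\dd C_\pi$. The integrand is $0$ if both $\rho(\eta)$ and $\rho(\eta+\delta_x)$ vanish, and $\infty$ if only one does. We often write $\rho$ for $\rho\pi$.

\subsection{Local convergence}
We say that $\mu_j\to\mu$ \emph{locally} if $\mu_j(G)\to\mu(G)$ for all measurable local $G$ with $|G|\le C(1+\eta(B))$ for some $C$ and some bounded $B$. By \eqref{e:DV}, $\Ent$ is lower semi-continuous for this convergence. Call $\mathscr K\subset\Q$ \emph{tame} if, for each $n$, the densities $\mathrm d\mu_{|n}/\mathrm d\pi_n$, $\mu\in\mathscr K$, are uniformly integrable and $\eta(B_n)$ is uniformly integrable with respect to $\mathscr K$. By the Dunford--Pettis and Kolmogorov extension theorems, $\mathscr K$ is tame if and only if every sequence in $\mathscr K$ has a subsequence converging locally in $\Q$.

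\subsection{The logarithmic mean and the mobility}
The logarithmic mean $\theta(a,b):=(a-b)/(\log a-\log b)$ is symmetric, increasing, concave and $1$-homogeneous. It satisfies $\theta(a,0)=0$ and $\sqrt{ab}\le\theta(a,b)\le(a+b)/2$. With $M_\tau(a,b):=\tau a+(1-\tau)b$,
\begin{equation}\label{e:theta}
\frac1{\theta(a,b)}=\int_0^1\frac{\mathrm d\tau}{M_\tau(a,b)}=\int_0^\infty\frac{\mathrm ds}{(s+a)(s+b)}.
\end{equation}
Concavity and homogeneity give
\begin{equation}\label{e:tangent}
\theta(a',b')\le a'\,\partial_1\theta(a,b)+b'\,\partial_2\theta(a,b),
\end{equation}
with equality for proportional pairs. For $\vartheta(h):=(e^h-1-h)/h^2$, we have $\partial_1\theta(1,e^h)=\vartheta(h)$ and $\partial_2\theta(1,e^h)=\vartheta(-h)$.

For $\mu\in\mathscr P_1$, define
\[
\Theta_\mu:=\theta(r\,\mu\otimes m,\,C_\mu),\qquad\Gamma_\mu(F):=\int|\D F|^2\dd\Theta_\mu,
\]
where $\theta$ acts on densities with respect to any dominating measure. If $\mu=\rho\pi$, then $\Theta_\mu=\hat\rho\,C_\pi$ with $\hat\rho(\eta,x):=\theta(\rho(\eta),\rho(\eta+\delta_x))$, and likewise for $\pi_n$. For $B$-local $F$,
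\begin{equation}\label{e:crude}
\Gamma_\mu(F)\le2\|F\|_\infty^2\big(m(B)+I_\mu(B)\big).
\end{equation}

\begin{lemma}\label{t:usc}
Let $F\in\Loc$. Then $\mu\mapsto\Gamma_\mu(F)$ is upper semi-continuous for local convergence. If $F$ is $B_n$-local, then $\Gamma_\mu(F)\le\Gamma_{\mu_{|n}}(F)$.
\end{lemma}
\begin{proof}
By \eqref{e:tangent}, for every bounded measurable $h$ on $\Y\times X$,
\begin{equation}\label{e:var}
\Gamma_\mu(F)\le\int|\D F|^2\vartheta(h)\,r\dd(\mu\otimes m)+\int|\D F|^2\vartheta(-h)\dd C_\mu .
\end{equation}
Truncating the logarithm of the ratio of the two densities shows that $\Gamma_\mu(F)$ is the infimum of the right-hand side. Only finite measures are involved. So the infimum is unchanged if we take $h$ local in $\eta$, and also if we replace $r$ by $r(\eta_{B_j},x)\downarrow r(\eta,x)$ and minimize over $j$. Hence $\Gamma_\mu(F)$ is an infimum of functionals that are continuous for local convergence. If $F$ is $B_n$-local, keeping only $j=n$ and $B_n$-local $h$ gives $\Gamma_{\mu_{|n}}(F)$.
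\end{proof}

\section{Discrete operators and the Glauber dynamics}\label{s:dyn}
\subsection{The dynamics in a ball}
On $\Y_n$, consider the generator
\[
\sL_nF(\eta):=\int_{B_n}r(\eta,y)\D_yF(\eta)\,m(\mathrm dy)-\int\D_yF(\eta-\delta_y)\,\eta(\mathrm dy).
\]
It defines a non-explosive jump process, reversible for $\pi_n$. For $\eta\in\Y$, let $\sP^n_tF(\eta)$ be the expectation of $F$ at time $t$ when the process starts from $\eta_{B_n}$. For bounded $F$, this function is $B_n$-local and $C^1$ in $t$, with derivative bounded by $C(1+\eta(B_n))$. This bound justifies the differentiations below.

Births can be obtained by thinning a Poisson process of proposals. The state at time $t$ is then
\begin{equation}\label{e:graph}
(\zeta+\omega')_{B_n}\quad\text{for some }\omega'\le\omega,
\end{equation}
where $\zeta$ is the $e^{-t}$-thinning of $\eta$, $\omega$ is Poisson with intensity $tm$, and $(\zeta,\omega)$ does not depend on $n$.

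For $x\in B_n$, let $\sL_n^x$ be defined like $\sL_n$, with birth rate $r(\eta+\delta_x,y)$. Directly from the definitions,
\begin{equation}\label{e:comm}
\begin{aligned}
\sL_nF(\eta)&=\sL^x_nF(\eta)+\int_{B_n}\big(r(\eta,y)-r(\eta+\delta_x,y)\big)\D_yF(\eta)\,m(\mathrm dy),\\
\sL_nF(\eta+\delta_x)&=\sL_n^x[F(\cdot+\delta_x)](\eta)-\D_xF(\eta).
\end{aligned}
\end{equation}

\subsection{The Bochner inequality}
Fix $n$. For $\eta\in\Y_n$, let $m_\eta:=1_{B_n}r(\eta,\cdot)\,m$. Set $k_\eta(x,y):=1-r(\eta+\delta_x,y)/r(\eta,y)$ if $r(\eta,x)r(\eta,y)>0$, and $k_\eta(x,y):=0$ otherwise. By (R1) and (R2), $k_\eta$ is symmetric and $0\le k_\eta\le f$.

Fix bounded $\rho,\psi$ on $\Y_n$ with $\inf\rho>0$. Omitting $\eta$ from the notation, write
\begin{gather*}
a:=\rho(\eta),\qquad b_x:=\rho(\eta+\delta_x),\qquad u_x:=\D_x\psi(\eta),\qquad w_x:=\theta(a,b_x)u_x,\\
M_x:=M_\tau(a,b_x),\qquad v_x:=w_x/M_x,\qquad U_x:=\partial_1\theta(a,b_x)u_x^2,\qquad V_x:=\partial_2\theta(a,b_x)u_x^2 .
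\end{gather*}
By \eqref{e:theta} and its derivatives,
\begin{equation}\label{e:v}
u_x=\int_0^1v_x\dd\tau,\quad U_x=\int_0^1\tau v_x^2\dd\tau,\quad V_x=\int_0^1(1-\tau)v_x^2\dd\tau,\quad w_xu_x=aU_x+b_xV_x .
\end{equation}
A prime means that $\eta$ is replaced by $\eta+\delta_y$. In particular $a'=b_y$. Define
\begin{align*}
\mathcal A&:=\int w_xu_x\dd C_{\pi_n},\\
\mathcal B&:=\int\big[U_x\,\sL_n\rho(\eta)+V_x\,\sL_n\rho(\eta+\delta_x)-2w_x\,\D_x\sL_n\psi(\eta)\big]\dd C_{\pi_n},\\
\mathcal G&:=\iiint(1-k_\eta(x,y))\int_0^1(M_x+M_x')(v_x-v_x')^2\dd\tau\;m_\eta(\mathrm dx)m_\eta(\mathrm dy)\pi_n(\mathrm d\eta).
\end{align*}

\begin{lemma}\label{t:bochner}
We have
\[
\mathcal B=\mathcal A+\mathcal G+\int\Big\{a\int(U+V)\dd m_\eta+\iint k_\eta(x,y)\big[(b_y-a)U_x+2w_xu_y\big]\dd m_\eta^{\otimes2}\Big\}\dd\pi_n .
\]
\end{lemma}
\begin{proof}
Insert \eqref{e:comm} in $\mathcal B$. The integral in \eqref{e:comm} produces the term with $k_\eta$. The term $-\D_xF$ produces $(a-b_x)V_x+2w_xu_x=w_xu_x+a(U_x+V_x)$. What remains is
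\[
\int\big[U_x\sL^x_na+V_x\sL_n^xb_x-2w_x\sL^x_nu_x\big]\dd C_{\pi_n}.
\]
Apply \eqref{e:gnz} to the death part of $\sL^x_n$. By (R1), the jumps $\eta\to\eta+\delta_y$ and $\eta+\delta_y\to\eta$ then both have weight $(1-k_\eta)\dd m_\eta^{\otimes2}\dd\pi_n$. Dropping the index $x$, together they contribute
\begin{multline*}
(a'-a)U+(b'-b)V-2w(u'-u)+(a-a')U'+(b-b')V'-2w'(u-u')\\
=\big[a'U+b'V-2w'u+w'u'\big]+\big[aU'+bV'-2wu'+wu\big].
\end{multline*}
By \eqref{e:v} and $M'v'=w'$, the first bracket is $\int_0^1M'(v-v')^2\dd\tau$. Likewise, the second is $\int_0^1M(v-v')^2\dd\tau$.
\end{proof}

For $b>0$, set
\[
p_1(b):=\int_0^1\frac{(1-\tau)\dd\tau}{M_\tau(1,b)}=\frac{b-1-\log b}{(b-1)^2},\qquad p_2(b):=\int_0^1\frac{\tau\dd\tau}{M_\tau(1,b)}=1-b\,p_1(b).
\]
At the point $(1,b)$, we have $p_1=\partial_1\theta/\theta^2$ and $p_1+p_2=1/\theta$. Therefore
\begin{equation}\label{e:p}
U_x=p_1(b_x)w_x^2\quad\text{and}\quad b_xV_x=p_2(b_x)w_x^2\qquad\text{when }a=1 .
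\end{equation}
Call $(\eps,\gamma,\lambda)$ \emph{admissible} if $\eps>0$, $\gamma\ge\lambda\ge0$, $1+\gamma-\lambda\ge\eps$, and
\begin{equation}\label{e:adm}
\frac{\eps^2}{\theta(1,\lambda+\eps b)}\le\Big(1+\gamma-\lambda-\eps+\frac{\eps b}2\Big)p_1(b)+\gamma\,p_2(b),\qquad b>0 .
\end{equation}

\begin{proposition}\label{t:key}
We have $\mathcal B\ge2\kappa\mathcal A$.
\end{proposition}
\begin{proof}
Since $\eps$ is only an upper bound in (R2), we may assume that $\eps\ge1/2$. Let $\gamma:=1-2\kappa$. By Lemma~\ref{t:scalar}, there is $\lambda$ such that $(\eps,\gamma,\lambda)$ is admissible. Put $\Lambda:=1+\gamma-\lambda\ge\max(1,\eps)$ and
\[
e_\eta(x):=\int k_\eta(x,z)\,m_\eta(\mathrm dz)\le\eps,\qquad q_\eta(x,y):=\frac1{2\eps}\int k_\eta(x,z)k_\eta(y,z)\,m_\eta(\mathrm dz)\le\frac12 .
\]
By Lemma~\ref{t:bochner}, $\mathcal B-2\kappa\mathcal A=\mathcal G+\int E\dd\pi_n$, where
\[
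E(\eta):=\int\big[(1+\gamma-e_\eta)aU+\gamma bV+aV\big]\dd m_\eta+\iint k_\eta(x,y)\big[b_yU_x+2w_xu_y\big]\dd m_\eta^{\otimes2}.
\]

\paragraph{Estimate at a fixed configuration.}
We claim that
\begin{equation}\label{e:step1}
E(\eta)\ge\int\Big(1-\frac{e_\eta}\eps\Big)aU\dd m_\eta-R(\eta),\qquad R(\eta):=\iint(1-k_\eta)\,q_\eta\,b_yU_x\dd m_\eta^{\otimes2}.
\end{equation}
Both sides are $1$-homogeneous in $\rho$, so assume that $a=1$. Split $k_\eta=k^++k^-$, with $k^-:=k_\eta1_{\{u_xu_y<0\}}$, and set
\[
\beta_z:=\int k^-(x,z)\,b_x\,m_\eta(\mathrm dx),\qquad S_z:=\int k^-(x,z)\,|w_x|\,m_\eta(\mathrm dx).
\]
Since $k^+w_xu_y\ge0$, the double integral in $E$ is at least
\[
\iint k^+b_yU_x\dd m_\eta^{\otimes2}+\int\big(\beta U-2S|u|\big)\dd m_\eta .
\]
By \eqref{e:tangent}, $(\lambda+\beta)U+V\ge\theta(1,\lambda+\beta)u^2$. Completing the square in $|u|$ yields
\begin{equation}\label{e:square}
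E\ge\int\big[(\Lambda-e_\eta)U+\gamma bV\big]\dd m_\eta+\iint k^+b_yU_x\dd m_\eta^{\otimes2}-\int\frac{S_z^2}{\theta(1,\lambda+\beta_z)}\,m_\eta(\mathrm dz).
\end{equation}
If $\beta_z=0$, then $S_z=0$ and the last integrand is read as $0$. Otherwise, note that
\[
\int k^-(x,z)M_x\,m_\eta(\mathrm dx)\le\tau\eps+(1-\tau)\beta_z=\eps M_\tau(1,\beta_z/\eps).
\]
By the Cauchy--Schwarz inequality,
\[
\frac{S_z^2}{M_\tau(1,\beta_z/\eps)}\le\eps\int k^-(x,z)\frac{w_x^2}{M_x}\,m_\eta(\mathrm dx).
\]
Integrate this against $(1-\tau)\dd\tau$ and against $\tau\dd\tau$, and use \eqref{e:p}. Together with \eqref{e:adm} at $b=\beta_z/\eps$, we get
\[
\frac{S_z^2}{\theta(1,\lambda+\beta_z)}\le\frac1\eps\int k^-(x,z)\Big[\Big(\Lambda-\eps+\frac{\beta_z}2\Big)U_x+\gamma b_xV_x\Big]m_\eta(\mathrm dx).
\]
So the last integral in \eqref{e:square} is at most
\[
\int\Big[(\Lambda-\eps)\frac{e_\eta}\eps U+\gamma bV\Big]\dd m_\eta+\iint q^-(x,y)\,b_yU_x\dd m_\eta^{\otimes2},
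\]
where $q^-\le q_\eta$ is defined like $q_\eta$, with $k^-$ in place of $k_\eta$. If $q^-(x,y)>0$, then $u_x$ and $u_y$ have the same sign, so $k_\eta(x,y)=k^+(x,y)$. Hence $q^-\le k^++(1-k_\eta)q_\eta$. Substituting in \eqref{e:square} gives $E\ge\Lambda\int(1-e_\eta/\eps)U\dd m_\eta-R$. As $\Lambda\ge1$, this proves \eqref{e:step1}.

\paragraph{Moving the remainder to the next configuration.}
We have $v^2\le2(v-v')^2+2v'^2$, $2q_\eta\le1$, and $\tau b_y\le M_x'$. By \eqref{e:v},
\[
q_\eta(x,y)\,b_yU_x\le\int_0^1M'_x(v_x-v'_x)^2\dd\tau+2q_\eta(x,y)\,a'U'_x .
\]
Integrate against $(1-k_\eta)\dd m_\eta^{\otimes2}=m_{\eta+\delta_y}(\mathrm dx)\,m_\eta(\mathrm dy)$ and $\pi_n$, and apply \eqref{e:gnz} in the variable $y$:
\begin{equation}\label{e:step2}
\int R\dd\pi_n\le\mathcal G+\iint aU_x\Big(\int2q_{\eta-\delta_y}(x,y)\,\eta(\mathrm dy)\Big)m_\eta(\mathrm dx)\pi_n(\mathrm d\eta).
\end{equation}
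Finally, by $k\le f$ and (R3),
\begin{align*}
\int2\eps\,q_{\eta-\delta_y}(x,y)\,\eta(\mathrm dy)&\le\int_{B_n}f(x,z)\int\big(r(\eta-\delta_y,z)-r(\eta,z)\big)\eta(\mathrm dy)\,m(\mathrm dz)\\
&\le\int_{B_n}f(x,z)\big(1-r(\eta,z)\big)m(\mathrm dz)\le\eps-e_\eta(x).
\end{align*}
With \eqref{e:step1} and \eqref{e:step2}, this gives $\mathcal G+\int E\dd\pi_n\ge0$.
\end{proof}

\begin{theorem}\label{t:gen}
For $\mu\in\Q$, $F\in\Loc$, $t>0$ and all $n$,
\begin{equation}\label{e:gen}
\Gamma_\mu(\sP^n_tF)\le e^{-2\kappa t}\,\Gamma_{\sP^{n\star}_t\mu}(F),\qquad\Gamma_\mu(\sP^n_tF)\le\frac{e^{2|\kappa|t}}{2t}\|F\|_\infty^2 .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{t:usc}, we may replace $\mu$ by $\mu_{|n}=\rho\pi_n$. Suppose that $\rho$ is bounded above and away from $0$. Then $\Gamma_{\sP_s^{n\star}\mu}(\sP^n_{t-s}F)$ and its derivative in $s$ are the quantities $\mathcal A$ and $\mathcal B$ for the pair $(\sP^n_s\rho,\sP^n_{t-s}F)$. Proposition~\ref{t:key} and Gr\"onwall's lemma give the first bound. It is homogeneous in $\rho$, so in general we apply it to $\rho\wedge j+1/l$ and let $l\to\infty$, then $j\to\infty$.

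For $\sigma$ on $\Y_n$, the bound $2\theta(a,b)\le a+b$ gives $\sigma(\sL_nG^2-2G\sL_nG)\ge2\Gamma_\sigma(G)$. Hence
\[
\|F\|_\infty^2\ge\mu\big(\sP^n_tF^2-(\sP^n_tF)^2\big)\ge2\int_0^t\Gamma_{\sP^{n\star}_s\mu}(\sP^n_{t-s}F)\dd s\ge2\,\Gamma_\mu(\sP^n_tF)\int_0^te^{2\kappa s}\dd s.\qedhere
\]
\end{proof}

\subsection{The dynamics in infinite volume}
The form $\mathcal E(F,G):=\int\D F\,\D G\dd C_\pi$ on $\mathbb D:=\{F\in L^2(\pi):\D F\in L^2(C_\pi)\}$ is a closed Dirichlet form. Results of the following kind go back to \cite{KL,GK}. We give a proof under our assumptions.

\begin{proposition}\label{t:semigroup}
There is a semi-group of Markov kernels $\sP_t$ on $\Y$ such that:
\begin{itemize}
\item[(i)] $\sP^n_tF\to\sP_tF$ pointwise for $F\in\Loc$. For $\mu\in\Q$, we have $\sP^{n\star}_t\mu\to\sP^\star_t\mu\in\Q$ locally, and $\sP_t^\star\mu\to\mu$ locally as $t\to0$.
\item[(ii)] $\sP$ is the symmetric semi-group of $(\mathcal E,\mathbb D)$, and $\Loc$ is dense in $\mathbb D$.
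\item[(iii)] If $\eps<1$, then $\pi$ is the only Gibbs measure.
\end{itemize}
\end{proposition}
\begin{proof}
Let $F$ be $B$-local with $\|F\|_\infty\le1/2$ and $B\subset B_n$. Let $K$ be the operator with kernel $f(x,y)m(\mathrm dy)$ and $g_t:=e^{tK}1_B$, so that $m(g_t)\le e^{\eps t}m(B)$. By \eqref{e:comm}, $u_t:=e^t\D\sP^n_tF$ satisfies
\[
|(\partial_t-\sL^x_n)u_t(\eta,x)|\le\int_{B_n} f(x,y)|u_t(\eta,y)|\,m(\mathrm dy).
\]
Since $\sL_n^x$ is a Markov generator, iterating Duhamel's formula gives
\begin{equation}\label{e:lip}
|\D_x\sP^n_tF|\le e^{-t}g_t(x).
\end{equation}
Fix $T$ and set $d_n(\eta):=\int g_T(x)\big(r(\eta_{B_n},x)-r(\eta,x)\big)m(\mathrm dx)$. These functions are uniformly bounded and tend to $0$ pointwise.

(i) For $N>n$ and $t\le T$, \eqref{e:lip} gives $|(\sL_N-\sL_n)\sP^n_tF|\le d_n$ on $\Y_N$. Thus, for $h+t\le T$,
\begin{equation}\label{e:cauchy}
|\sP^N_{h+t}F-\sP^N_h\sP^n_tF|\le\int_0^T\sP^N_sd_n\dd s .
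\end{equation}
Represent the process on $\Y_N$ by \eqref{e:graph}. By (R2), for any $j$, the difference of intensities in $d_n$ is then at most
\[
\max_{\omega''\le\omega_{B_j}}\big[r((\zeta+\omega'')_{B_n},x)-r(\zeta+\omega'',x)\big]+\int_{X\setminus B_j}f(x,y)\,\omega(\mathrm dy).
\]
The maximum runs over a finite set, so it tends to $0$ as $n\to\infty$. The mean of the last term is at most $T\eps$ and tends to $0$ as $j\to\infty$. So the right-hand side of \eqref{e:cauchy} tends to $0$ pointwise as $n\to\infty$, uniformly in $N$.

With $h=0$, this shows that the laws of the configuration in $B$ converge in total variation. Their limits are consistent and define $\sP_t$. Letting $N\to\infty$ and then $n\to\infty$ in \eqref{e:cauchy} gives the semi-group law. For $\mu\in\Q$ we have $\sP^{n\star}_t\mu\ll\pi_n$ and $(\pi_n)_{|j}\ll\pi_j$, so the limit is locally absolutely continuous. The remaining claims follow from \eqref{e:graph}: the process is dominated by $\eta+\omega$, and it is unchanged in $B$ with probability tending to $1$ as $t\to0$, uniformly in $n$.

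(ii) Let $\mathsf T$ be the semi-group of $\mathcal E$, either on $\mathbb D$ or on the closure of $\Loc$. By \eqref{e:gnz}, its generator $\sL$ acts on $\Loc$ by the formula defining $\sL_n$, with $X$ in place of $B_n$. Hence $|(\sL-\sL_n)\sP^n_sF|\le d_n$, and $\|\mathsf T_tF-\sP^n_tF\|_{L^2(\pi)}\le t\|d_n\|_{L^2(\pi)}\to0$. Both semi-groups therefore equal $\sP$, and the two domains coincide.

(iii) By \eqref{e:lip}, (ii) and $I_\pi\le m$, we have $|\pi(F)-\sP_tF(\varnothing)|\le m(B)e^{-(1-\eps)t}$. The kernels $\sP_t$ do not depend on $\pi$.
\end{proof}

Let $\Phi(s):=s\log s-s+1$. For $\rho$ bounded above and away from $0$, (ii) gives $\frac{\mathrm d}{\mathrm dt}\int\Phi(\sP_t\rho)\dd\pi=-\Fi(\sP_t\rho)$. By truncation and Fatou's lemma,
\begin{equation}\label{e:bruijn}
\int\Phi(\sP_t\rho)\dd\pi+\int_0^t\Fi(\sP_s\rho)\dd s\le\int\Phi(\rho)\dd\pi,\qquad0\le\rho\in L^1(\pi).
\end{equation}

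\begin{lemma}\label{t:nonlocal}
Let $G\in L^\infty(\pi)$ and $t>0$. There are uniformly bounded $G_j\in\Loc$ with $G_j\to\sP_tG$ $\pi$-a.e., and a constant $C_t$ depending only on $t$ and $\kappa$, such that for all $\mu=\rho\pi\in\Q$:
\begin{itemize}
\item[(i)] $\Gamma_\mu(G_j)$ and $\Gamma_\mu(\sP_tG)$ are at most $C_t\|G\|^2_\infty$, and $\D G_j\to\D\sP_tG$ weakly in $L^2(\Theta_\mu)$;
\item[(ii)] if $G\in\mathbb D$, then $\Gamma_\mu(\sP_tG)\le e^{-2\kappa t}\Gamma_{\sP^\star_t\mu}(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $F_j\in\Loc$ with $|F_j|\le\|G\|_\infty$ and $F_j\to G$ in $L^2(\pi)$. For suitable $n_j$, and along a subsequence, $G_j:=\sP^{n_j}_tF_j\to\sP_tG$ $\pi$-a.e. Then $\D G_j$ converges $\Theta_\mu$-a.e., and it is bounded in $L^2(\Theta_\mu)$ by \eqref{e:gen}. This gives (i).

For $G\in\Loc$, (ii) follows from \eqref{e:gen}, Fatou's lemma and Lemma~\ref{t:usc}. If $\rho$ is bounded, both sides are continuous on $\mathbb D$, so (ii) extends by density. For general $\rho$, apply this to $\rho\wedge l$ and use monotone convergence.
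\end{proof}

\section{Continuity equation}\label{s:ce}
A \emph{curve} is a family $(\mu_s)\subset\mathscr P_1$ such that $s\mapsto\mu_s(F)$ is continuous for all $F\in\Loc$. A \emph{flux} for it is a measurable family of signed measures $\nu_s$ on $\Y\times X$, with $\int|\nu_s|(\Y\times B)\dd s<\infty$ for bounded $B$, such that
\begin{equation}\label{e:ce}
\mu_{s_1}(F)-\mu_{s_0}(F)=\int_{s_0}^{s_1}\nu_s(\D F)\dd s,\qquad F\in\Loc,\ s_0<s_1 .
\end{equation}
Let $\mathcal L(\mu,\nu):=\int|\mathrm d\nu/\mathrm d\Theta_\mu|^2\dd\Theta_\mu$, with value $\infty$ if $\nu\not\ll\Theta_\mu$, and
\[
\W^2(\mu_0,\mu_1):=\inf\int_0^1\mathcal L(\mu_s,\nu_s)\dd s,
\]
the infimum being over all curves from $\mu_0$ to $\mu_1$ and all their fluxes. For $r\equiv1$ this is the distance of \cite{DHS}. Its adaptation to Papangelou intensities is due to \cite{EHS}.

\subsection{A dual formulation}
We call an integrable function $c\ge0$ a \emph{speed} of a curve if
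\[
|\mu_{s_1}(F)-\mu_{s_0}(F)|\le\int_{s_0}^{s_1}c(s)\,\Gamma_{\mu_s}(F)^{1/2}\dd s,\qquad F\in\Loc,\ s_0<s_1 .
\]
For a flux of finite action, $\mathcal L(\mu_s,\nu_s)^{1/2}$ is a speed. The function $F=\eta(B)\wedge l$ satisfies $\Gamma_\mu(F)\le m(B)+\mu(F)$. Testing with it and letting $l\to\infty$ gives
\begin{equation}\label{e:int}
\Big|\sqrt{m(B)+I_{\mu_{s_1}}(B)}-\sqrt{m(B)+I_{\mu_{s_0}}(B)}\Big|\le\frac12\int_{s_0}^{s_1}c(s)\dd s .
\end{equation}

\begin{lemma}\label{t:dual}
Let $(\mu_s)_{s\in[0,1]}$ be a curve with $\sup_sI_{\mu_s}(B)<\infty$ for bounded $B$. Suppose that, for all partitions $(s_i)$ of $[0,1]$ and all $F_i\in\Loc$,
\[
\sum_i(\mu_{s_{i+1}}-\mu_{s_i})(F_i)\le\frac A2+\frac12\sum_i\int_{s_i}^{s_{i+1}}\Gamma_{\mu_s}(F_i)\dd s .
\]
Then the curve has a flux with $\int_0^1\mathcal L(\mu_s,\nu_s)\dd s\le A$. Moreover, a curve with constant speed $c$ has a flux with $\mathcal L(\mu_s,\nu_s)\le c^2$ for a.e.\ $s$.
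\end{lemma}
\begin{proof}
The left-hand side is linear in the step function $F=\sum_i1_{(s_i,s_{i+1}]}F_i$. By scaling, it is bounded by $\sqrt A\,\|\D F\|_{L^2(\Theta_{\mu_s}\mathrm ds)}$. By the Riesz theorem, it is represented by some $u$ in the closure of these gradients, of norm at most $\sqrt A$. Take $\nu_s:=u_s\Theta_{\mu_s}$.

For a constant speed $c$, this applies with $A=c^2$. For an interval $J$, the function $1_Ju$ is a limit of gradients of step functions supported in $J$. Hence $\|1_Ju\|^2\le c|J|^{1/2}\|1_Ju\|$, which gives the pointwise bound.
\end{proof}

Reparametrization by arc length now shows that $\W$ is the infimum of the lengths $\int c$, and also of the constant speeds on $[0,1]$. With \eqref{e:crude} and \eqref{e:int}, it follows that $\W$ is an extended distance on $\mathscr P_1$.

\subsection{Compactness and geodesics}
\begin{lemma}\label{t:tame}
If $\mathscr K$ is tame and $R<\infty$, then $\{\mu\in\mathscr P_1:\W(\mu,\mathscr K)<R\}$ is a tame subset of $\Q$.
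\end{lemma}
\begin{proof}
Let $(\mu_s)_{s\in[0,1]}$ start in $\mathscr K$ and have constant speed $R$. Fix $B=B_n$. By Lemma~\ref{t:usc}, the marginals on $\Y_n$ have the same speed, so we may assume that the curve lives on $\Y_n$. By \eqref{e:int}, $m(B)+I_{\mu_s}(B)\le C$, where $C$ depends only on $\mathscr K,R,n$.

\paragraph{Number of points.}
Test with truncations of $(\eta(B)-j)_+$. By the inequalities of Jensen and Markov, the mean of this function varies by at most $R\,\theta(C^2/j,C)^{1/2}$ along the curve. This tends to $0$ as $j\to\infty$.

\paragraph{Absolute continuity.}
Let $\pi_n(N)=0$, let $Q$ be the jump kernel of $\sL_n$, and set $N':=\{\sum_{j\ge0}Q^j(\cdot,N)>0\}\supset N$. By reversibility, $\pi_n(N')=0$. If $\eta\in N'$, then $\eta+\delta_x\in N'$ for all $x\in B$. If $\eta\notin N'$, then $Q(\eta,N')=0$. So $\Gamma_{\mu_s}(1_{N'})=0$ for all $s$, and $\mu_s(N')=\mu_0(N')=0$.

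\paragraph{Uniform integrability.}
Write $\mu_s=\rho_s\pi_n$. The flux of Lemma~\ref{t:dual} has a density in $L^1(C_{\pi_n}\otimes\mathrm ds)$. By \eqref{e:gnz} and \eqref{e:ce}, $\rho\in W^{1,1}(0,1;L^1(\pi_n))$. For $j>1$, let $\varphi(0)=0$ and $\varphi'(z)=(\log z/\log j-1)_+\wedge1$. Then $\frac{\mathrm d}{\mathrm ds}\int\varphi(\rho_s)\dd\pi_n=\nu_s(\D\varphi'(\rho_s))$, and $\theta(a,b)|\varphi'(a)-\varphi'(b)|^2\le(a+b)/\log j$. Since $(z-j^2)_+\le\varphi(z)\le(z-j)_+$, we obtain
\[
\int(\rho_1-j^2)_+\dd\pi_n\le\int(\rho_0-j)_+\dd\pi_n+R\sqrt{C/\log j}.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:W}
On $\Q$, the distance $\W$ is sequentially lower semi-continuous for local convergence, and complete. Any two points at finite distance are joined by a geodesic.
\end{theorem}
\begin{proof}
Consider curves $(\mu^j_s)$ with constant speeds $c_j\to c<\infty$, whose endpoints converge locally in $\Q$. By Lemma~\ref{t:tame}, all $\mu^j_s$ lie in one tame set. By \eqref{e:crude}, the maps $s\mapsto\mu_s^j(F)$ are equi-Lipschitz for each $F\in\Loc$. A diagonal argument gives a subsequence converging locally for every $s$. By Lemma~\ref{t:usc} and Fatou's lemma, the limit has speed $c$. This proves lower semi-continuity and the existence of geodesics. A Cauchy sequence has a locally convergent subsequence by Lemma~\ref{t:tame}. By lower semi-continuity, it converges to that limit for $\W$.
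\end{proof}

\section{Synthetic Ricci curvature bounds on Gibbs spaces}\label{s:ricci}
\subsection{Contraction and regularization}
\begin{theorem}\label{t:contr}
If a curve $(\mu_s)\subset\Q$ has speed $c$, then $(\sP^\star_t\mu_s)_s$ has speed $e^{-\kappa t}c$. In particular, $\W(\sP^\star_t\mu_0,\sP^\star_t\mu_1)\le e^{-\kappa t}\W(\mu_0,\mu_1)$ on $\Q$.
\end{theorem}
\begin{proof}
Test the curve with $\sP^n_tF\in\Loc$ and apply \eqref{e:gen}. By \eqref{e:crude}, \eqref{e:graph} and \eqref{e:int}, $\Gamma_{\sP^{n\star}_t\mu_s}(F)$ is bounded uniformly in $n$ and $s$. Let $n\to\infty$, using Proposition~\ref{t:semigroup} and Lemma~\ref{t:usc}.
\end{proof}

\begin{lemma}\label{t:reg}
For $\xi\in\dom\Ent$, $\mu\in\Q$ and $t>0$, we have $\Ent(\sP^\star_t\mu)\le\Ent(\xi)+e^{2|\kappa|t}\,\W^2(\mu,\xi)/(4t)$.
\end{lemma}
\begin{proof}
Assume that $c:=\W(\mu,\xi)<\infty$, and let $(\mu_s)$ be a geodesic from $\xi$ to $\mu$, with the flux of Lemma~\ref{t:dual}. For $F\in\Loc$, set $\psi_s:=\log\sP^n_{t-ts}e^F$, $G_s:=\sP^n_{ts}\psi_s$ and $\sigma_s:=\sP^{n\star}_{ts}\mu_s$. The functions $G_s$ are $B_n$-local, uniformly bounded and $C^1$ in $s$, with $|\partial_sG_s|\le C(1+\eta(B_n))$. Since the curve is tame, Riemann sums in \eqref{e:ce} give
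\[
\mu_1(G_1)-\mu_0(G_0)=\int_0^1\Big[\nu_s(\D G_s)-t\,\sigma_s\big(e^{-\psi_s}\sL_ne^{\psi_s}-\sL_n\psi_s\big)\Big]\dd s .
\]
The integral against $\sigma_s$ is the right-hand side of \eqref{e:var} for $(\sigma_s,\psi_s)$ and $h=\D\psi_s$. So it is at least $\Gamma:=\Gamma_{\sigma_s}(\psi_s)$. By \eqref{e:gen}, the bracket is at most $ce^{|\kappa|t}\sqrt\Gamma-t\Gamma\le c^2e^{2|\kappa|t}/(4t)$. Letting $n\to\infty$,
\[
\mu(\sP_tF)-\frac{c^2e^{2|\kappa|t}}{4t}\le\xi(\log\sP_te^F)\le\Ent(\xi)+\log\pi(e^F),
\]
by the entropy inequality and the invariance of $\pi$. We conclude by \eqref{e:DV}.
\end{proof}

\subsection{Evolution variational inequality and functional inequalities}
\begin{theorem}\label{t:evi}
Let $\xi\in\dom\Ent$ and $\W(\mu,\xi)<\infty$. Then, for $t>0$,
\begin{equation}\label{e:ievi}
\W^2(\sP^\star_t\mu,\xi)+2t\,\Ent(\sP^\star_t\mu)\le\W^2(\mu,\xi)\int_0^1e^{-2\kappa ts}\dd s+2t\,\Ent(\xi).
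\end{equation}
In particular, \eqref{e:evi} holds.
\end{theorem}
\begin{proof}
Let $(\mu_s)$ be a geodesic from $\xi$ to $\mu$, put $c:=\W(\mu,\xi)$, and fix $h>0$.

\paragraph{Regularization of the geodesic.}
By Lemma~\ref{t:reg}, the measures $\sP^\star_h\mu_s$ have uniformly bounded entropy. By Theorem~\ref{t:contr} and Lemma~\ref{t:dual}, they have a flux $\nu_s$ with $\mathcal L(\sP^\star_h\mu_s,\nu_s)\le e^{-2\kappa h}c^2$. Write $\sP^\star_{2h}\mu_s=\rho_s\pi$. By Lemma~\ref{t:nonlocal}(i), \eqref{e:ce} extends to the test functions $\sP_hG$:
\[
\int G(\rho_{s_1}-\rho_{s_0})\dd\pi=\int_{s_0}^{s_1}\nu_s(\D\sP_hG)\dd s,\qquad G\in L^\infty(\pi).
\]
By the same lemma, the functionals $G\mapsto\nu_s(\D\sP_hG)$ are uniformly bounded on $L^\infty(\pi)$. If $G_l\to0$ boundedly and a.e., then $\D\sP_hG_l\to0$ a.e., hence weakly in $L^2(\Theta_{\sP_h^\star\mu_s})$. So each functional is given by some $\dot\rho_s\in L^1(\pi)$. As $L^1(\pi)$ is separable, $s\mapsto\dot\rho_s$ is Bochner integrable, and $\rho\in W^{1,1}(0,1;L^1(\pi))$.

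Let $\chi$ be a smooth probability density with compact support in $(0,h)$, and set
\[
\mathsf S_s:=\int\chi(l)\,\sP_{l+ts}\dd l,\qquad\sigma_s:=\mathsf S_s\rho_s .
\]
The map $s\mapsto\mathsf S_s$ is $C^1$ for the operator norm of $L^1(\pi)$, so $\dot\sigma_s=\mathsf S_s\dot\rho_s+\dot{\mathsf S}_s\rho_s$. By convexity and \eqref{e:bruijn}, $\Ent(\sigma_s)\le\Ent(\rho_s)$ and $\Fi(\sigma_s)\le\|\chi\|_\infty\Ent(\rho_s)$. Both are bounded in $s$.

\paragraph{The two parts of the derivative.}
Let $G\in\mathbb D\cap L^\infty(\pi)$ with $\Gamma_{\sigma_s}(G)<\infty$. By Lemma~\ref{t:nonlocal}(ii) and the concavity of $\theta$,
\begin{equation}\label{e:part1}
\int G\,\mathsf S_s\dot\rho_s\dd\pi=\int\chi(l)\,\nu_s(\D\sP_{h+l+ts}G)\dd l\le c_s\,\Gamma_{\sigma_s}(G)^{1/2},\qquad c_s:=e^{3|\kappa|h-\kappa ts}c .
\end{equation}
Moreover,
\begin{equation}\label{e:part2}
\int G\,\dot{\mathsf S}_s\rho_s\dd\pi=-t\int\D G\,\D\sigma_s\dd C_\pi=-t\int\D G\,\D\log\sigma_s\dd\Theta_{\sigma_s}.
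\end{equation}
Indeed, by Proposition~\ref{t:semigroup}(ii), the first equality holds for $\rho_s\wedge j$ and $\sigma^j:=\mathsf S_s(\rho_s\wedge j)\uparrow\sigma_s$. The functions $\D\sigma^j/\sqrt{\hat\sigma_s}$ converge a.e., and their squared norms in $L^2(C_\pi)$ are at most $\Fi(\sigma^j)\le\|\chi\|_\infty\Ent(\rho_s)$. Hence they converge weakly, and we pair them with $\sqrt{\hat\sigma_s}\,\D G$. The set $\{\hat\sigma_s=0\}$ plays no role: as $\Fi(\sigma_s)<\infty$, both values of $\sigma_s$ vanish a.e.\ on it.

\paragraph{The action estimate.}
Let $\ell_j:=(-j)\vee\log\wedge j$ and $\Phi_j(z):=\int_1^z\ell_j$, so that $\Phi_j\uparrow\Phi$. For $F\in\Loc$, take $G=F+t\ell_j(\sigma_s)$. This is allowed because $\Fi(\sigma_s)<\infty$: we have $\sqrt{\sigma_s}\in\mathbb D$, the function $\ell_j(\sigma_s)$ is a Lipschitz function of $\sqrt{\sigma_s}$, and $\Gamma_{\sigma_s}(\ell_j(\sigma_s))\le\Fi(\sigma_s)$. Add \eqref{e:part1} and \eqref{e:part2}, use Young's inequality, and complete the square. For a.e.\ $s$,
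\[
\frac{\mathrm d}{\mathrm ds}\int\big(F\sigma_s+t\Phi_j(\sigma_s)\big)\dd\pi\le\frac{c_s^2}2+\frac12\Gamma_{\sigma_s}\big(F+t\ell_j(\sigma_s)-t\log\sigma_s\big).
\]
Integrate in $s$ and let $j\to\infty$. Dominated convergence applies on the right, since $\Fi(\sigma_s)$ is bounded. We get
\[
\int F(\sigma_{s_1}-\sigma_{s_0})\dd\pi+t\big(\Ent(\sigma_{s_1})-\Ent(\sigma_{s_0})\big)\le\frac12\int_{s_0}^{s_1}\big(c_s^2+\Gamma_{\sigma_s}(F)\big)\dd s .
\]
The entropies telescope over a partition, so Lemma~\ref{t:dual} yields
\[
\W^2(\sigma_0,\sigma_1)+2t\,\Ent(\sigma_1)\le\int_0^1c_s^2\dd s+2t\,\Ent(\sigma_0).
\]

\paragraph{Conclusion.}
We have $\Ent(\sigma_0)\le\Ent(\xi)$. As $h\to0$, $\sigma_0\pi\to\xi$ and $\sigma_1\pi\to\sP^\star_t\mu$ locally. Lower semi-continuity of $\W$ and $\Ent$ gives \eqref{e:ievi}. Now apply \eqref{e:ievi} to $\sP^\star_t\mu$ with a time step $t'$, divide by $2t'$, and let $t'\to0$. Since $\int_0^1e^{-2\kappa t's}\dd s=1-\kappa t'+o(t')$, this gives \eqref{e:evi}.
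\end{proof}

\begin{theorem}\label{t:ineq}
Every geodesic $(\mu_s)_{s\in[0,1]}$ with endpoints in $\dom\Ent$ satisfies
\begin{equation}\label{e:convex}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)-\frac\kappa2s(1-s)\W^2(\mu_0,\mu_1).
\end{equation}
Inequality \eqref{e:hwi} holds. If $\kappa>0$ and $\pi$ is extremal, so does \eqref{e:tal}.
\end{theorem}
\begin{proof}
As in \cite{DS}, apply \eqref{e:ievi} to $\mu_s$ with $\xi=\mu_0$ and $\xi=\mu_1$, and add with weights $1-s$ and $s$. By the triangle inequality, the distances on the left add up to at least $s(1-s)\W^2(\mu_0,\mu_1)$. The weighted distances on the right add up to exactly this quantity. Dividing by $2t$ and letting $t\to0$ gives \eqref{e:convex}.

Let $\mu=\rho\pi\in\dom\Ent$ with $\Fi(\mu)<\infty$. Then $\Fi(\rho\wedge j)\le\Fi(\mu)$ and $\rho\wedge j\in\mathbb D$. For $F\in\Loc$, Lemma~\ref{t:nonlocal}(ii) gives
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int F\,\sP_t(\rho\wedge j)\dd\pi\Big|^2=|\mathcal E(\sP_tF,\rho\wedge j)|^2\le\Gamma_\mu(\sP_tF)\,\Fi(\mu)\le e^{-2\kappa t}\,\Gamma_{\sP^\star_t\mu}(F)\,\Fi(\mu).
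\]
Letting $j\to\infty$, we see that
\begin{equation}\label{e:flow}
t\mapsto\sP^\star_t\mu\quad\text{has speed}\quad e^{-\kappa t}\sqrt{\Fi(\mu)}.
\end{equation}
Thus $\W(\sP^\star_t\mu,\pi)\ge\W(\mu,\pi)-t\sqrt{\Fi(\mu)}-o(t)$. Inserting this in \eqref{e:ievi} with $\xi=\pi$ and letting $t\to0$ proves \eqref{e:hwi}.

Now let $\kappa>0$ and let $\pi$ be extremal. Take first a density $\rho\in\Loc$ with $\inf\rho>0$. By the spectral theorem, $\sP_t\rho$ converges in $L^2(\pi)$ to a bounded density $G$ with $\D G=0$. For small $c>0$, both $(1\pm c(G-1))\pi$ satisfy \eqref{e:gnz}, so $G=1$. By \eqref{e:flow} and lower semi-continuity, $\W(\rho\pi,\pi)<\infty$. Then \eqref{e:convex}, with $\mu_0=\pi$ and $s\to0$, gives $\frac\kappa2\W^2(\rho\pi,\pi)\le\Ent(\rho\pi)$.

Any $\mu\in\dom\Ent$ is a local limit of such measures $\mu_j$ with $\limsup_j\Ent(\mu_j)\le\Ent(\mu)$: condition its density on $\eta_{B_j}$, truncate to $[1/j,j]$, and normalize. This proves the first half of \eqref{e:tal}. The second half follows from \eqref{e:hwi} and Young's inequality.
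\end{proof}

\subsection{Optimality}
For a bounded Borel set $A$, let $\alpha:=m(A)$, $\iota(\eta):=\eta(A)$, and $R_A(\eta):=\int_Ar(\eta,x)\,m(\mathrm dx)\le\alpha$. Testing a curve of speed $c$ with truncations of $\iota$, and using Jensen's inequality, gives
\begin{equation}\label{e:count}
\Big|\frac{\mathrm d}{\mathrm ds}\mu_s(\iota)\Big|\le c(s)\,\theta\big(\mu_s(R_A),\mu_s(\iota)\big)^{1/2}.
\end{equation}

\begin{theorem}\label{t:sharp}
Let $\eps\le1/2$, and assume that $r\equiv1$ or that $m$ has no atoms. There are $\mu_b\in\dom\Ent\setminus\{\pi\}$ such that, as $b\to\infty$ and for each fixed $t\geq 0$,
\[
\tfrac14\W^2(\mu_b,\pi)\sim\Ent(\mu_b)\sim\Fi(\mu_b),\qquad\W(\sP^\star_t\mu_b,\pi)\sim e^{-t/2}\W(\mu_b,\pi).
\]
Consequently, the contraction estimate, \eqref{e:evi}, \eqref{e:convex}, \eqref{e:hwi}, and each half of \eqref{e:tal} fail for every constant $K>1/2$ in place of $\kappa$.
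\end{theorem}
\begin{proof}
Let $b>1$. If $r\equiv1$, fix $A$ with $\alpha>0$. Otherwise choose $A$, depending on $b$, with $0<\alpha\le1/(4b)$. Let $\mu_b$ be proportional to $b^{\iota}\pi$, and $i:=\mu_b(\iota)$. By \eqref{e:gnz}, $C_{\mu_b}=b^{1_A(x)}r\,\mu_b\otimes m$. In the second case, (R2) gives
\[
\mu_b(r(\cdot,x))\ge1-\int f(x,y)\,I_{\mu_b}(\mathrm dy)\ge1-\eps-b\alpha\ge\tfrac14 .
\]
In both cases, $i=b\,\mu_b(R_A)\in[b\alpha/4,b\alpha]$ and $\Fi(\mu_b)=(1-1/b)\,i\log b$.

Let $\Psi(z):=\int_1^{z\vee1}\theta(1,y)^{-1/2}\dd y$, so that $\Psi(z)^2\sim4z\log z$ as $z\to\infty$. By \eqref{e:count} and $\pi(\iota)\le\alpha$, we have $\W^2(\mu,\pi)\ge\alpha\Psi(\mu(\iota)/\alpha)^2$ for every $\mu$. By \eqref{e:graph}, $\sP^\star_t\mu_b(\iota)\ge e^{-t}i$. Hence
\[
\W^2(\sP^\star_t\mu_b,\pi)\ge(4-o(1))\,e^{-t}\,i\log b .
\]
On the other hand, Theorems~\ref{t:contr} and~\ref{t:ineq} give
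\[
e^t\,\W^2(\sP^\star_t\mu_b,\pi)\le\W^2(\mu_b,\pi)\le4\Ent(\mu_b)\le4\Fi(\mu_b)\le4i\log b .
\]
This proves the asymptotics, and the claim for the contraction and for \eqref{e:tal}. With constant $K$, \eqref{e:convex} implies the first half of \eqref{e:tal}, and \eqref{e:hwi} implies the second. Finally, \eqref{e:evi} with constant $K$ and $\xi=\pi$, together with $\W^2\le4\Ent$, would make $\W^2(\sP^\star_t\mu_b,\pi)$ contract at rate $K+1/2>1$.
\end{proof}

\begin{proposition}\label{t:upper}
Let $X$ be bounded, $m$ without atoms, $f(x,y)=1-r(\delta_y,x)$, and $\eps_*:=\operatorname{ess\,sup}_x\int f(x,y)\,m(\mathrm dy)$. Suppose that $\sP^\star$ contracts $\W$ on $\dom\Ent$ at rate $K$. Then $K\le1-\eps_*/4$, and $K<1/2$ if $\eps_*>1$.
\end{proposition}
\begin{proof}
Fix $b>0$ and $\eps'<\eps_*$. Take $A$ of small measure $\alpha>0$ on which $\int f(\cdot,y)\,m(\mathrm dy)\ge\eps'$. The curve $b\mapsto\mu_b:=(1-b\alpha)\delta_\varnothing+b\int_A\delta_{\delta_x}m(\mathrm dx)$ lies in $\dom\Ent$ and has speed $(\alpha/\theta(1-b\alpha,b))^{1/2}$. Apply \eqref{e:count} to a geodesic from $\sP^\star_t\mu_b$ to $\sP^\star_t\mu_{b'}$, and let $b'\to b$. By \eqref{e:crude} and \eqref{e:int}, we obtain
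\[
\Big(\int_A\D_x\sP_t\iota(\varnothing)\,m(\mathrm dx)\Big)^2\le\frac{e^{-2Kt}\alpha}{\theta(1-b\alpha,b)}\;\theta\big(\mu_b(\sP_tR_A),\mu_b(\sP_t\iota)\big).
\]
Since $\sL\iota=R_A-\iota$, we have $0\le\sP_t\iota-e^{-t}\iota\le\alpha(1-e^{-t})$. Considering the event that exactly one jump occurs before $t$ gives $\sP_tR_A(\varnothing)\le\alpha(1-\eps'te^{-Ct})$, with $C=m(X)+1$. Divide by $\alpha^2$ and let $\alpha\to0$:
\[
e^{-2t}\theta(1,b)\le e^{-2Kt}\,\theta\big(1-\eps'te^{-Ct},\,1+(b-1)e^{-t}\big).
\]
Equality holds at $t=0$. Differentiating there and letting $\eps'\uparrow\eps_*$ yields
\[
2K\theta\le\theta+\partial_2\theta+(1-\eps_*)\partial_1\theta\qquad\text{at }(1,b).
\]
The first claim is the case $b=1$. The second follows since $\partial_2\theta/\partial_1\theta\to0$ as $b\to\infty$.
\end{proof}

\section{Appendix}
\begin{lemma}\label{t:scalar}
For every $\eps\ge1/2$, there is $\lambda$ such that $(\eps,1-2\kappa(\eps),\lambda)$ is admissible.
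\end{lemma}
\begin{proof}
For $\eps>13/12$, we have $\gamma=\eps^2+\eps-1$. With $\lambda=0$, both coefficients in \eqref{e:adm} are at least $\eps^2$, and $1/\theta(1,\eps b)\le1/\theta(1,b)=p_1+p_2$.

The left-hand side of \eqref{e:adm} is convex in $(\eps,\lambda)$, and the right-hand side is affine in $(\eps,\gamma,\lambda)$. So admissible triples form a convex set, and by \eqref{e:kappa} it remains to treat $(\frac12,0,0)$ and $(\frac{13}{12},1,\frac13)$. Both satisfy the linear constraints. With $\Delta:=1+6b+3b^2$, we use the bound
\begin{equation}\label{e:pade}
p_1(b)\ge\frac{7+8b}{3\Delta}.
\end{equation}
It holds because $b-1-\log b-(b-1)^2(7+8b)/(3\Delta)$ vanishes at $b=1$ and has derivative $(b-1)^5/(b\Delta^2)$.

\paragraph{The triple $(\frac12,0,0)$.}
Here \eqref{e:adm} reads $2/\theta(2,b)\le(2+b)p_1$. The substitution $\tau=s/(1+s)$ shows that $p_1$ and $p_2$ are the integrals of $1$ and of $s$ against $\mathrm ds/((s+1)^2(s+b))$ on $(0,\infty)$. Let $J(b)$ be the integral of $s/(s+2)$ against this measure. Since $2(s+1)^2/(s+2)=2s+1-s/(s+2)$, formula \eqref{e:theta} gives $2/\theta(2,b)=2p_2+p_1-J$. As $p_2=1-bp_1$, we must show that
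\[
(1+3b)p_1+J\ge2 .
\]
For $b\ge1$, this follows from \eqref{e:pade} and $(1+3b)(7+8b)-6\Delta=(6b-1)(b-1)$. For $b\le1$, we have $J(b)\ge J(1)=\frac32-2\log2>\frac1{10}$. Moreover $(1+3b)p_1\ge\frac{19}{10}$, by \eqref{e:pade} and
\[
10(1+3b)(7+8b)-57\Delta=13(1-2b)^2+17b^2 .
\]

\paragraph{The triple $(\frac{13}{12},1,\frac13)$.}
Put $z:=4+13b$. Since $\theta(1,z/12)\ge\sqrt{z/12}$ and $13^4/12^3<16.6$, the left-hand side of \eqref{e:adm} is at most $\sqrt{16.6/z}$. The right-hand side is
\[
T:=p_2+\frac{14+13b}{24}\,p_1=1+\frac{14-11b}{24}\,p_1 .
\]
By the inequality of arithmetic and geometric means, it suffices to show that $T\ge c_1+c_2/z$ with $c_1,c_2>0$ and $4c_1c_2\ge16.6$.

For $b\le1$, take $(c_1,c_2)=(\frac{17}{24},\frac{47}8)$. By \eqref{e:pade},
\begin{align*}
72\,\Delta z\Big(T-c_1-\frac{c_2}z\Big)&\ge53-347b+724b^2-325b^3\\
&=(1-3b)^2(50-36b)+(3-11b+57b^2)+b^2(1-b)>0 .
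\end{align*}
For $b\ge1$, take $(c_1,c_2)=(\frac25,11)$. Jensen's inequality gives $p_1\ge3/(2+4b)$ and $p_2\ge3/(4+2b)$. Both $2+b$ and $1+2b$ are at most $3z/17$, so
\[
T\ge\frac{13}{32}+\frac3{2(2+b)}+\frac{15}{32(1+2b)}\ge\frac{13}{32}+\frac{357}{32z}\ge\frac25+\frac{11}z.\qedhere
\]
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{EHMT17}\small
\bibitem[AGS15]{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds. \emph{Ann. Probab.} 43 (2015).
\bibitem[BGL01]{BGL} S. Bobkov, I. Gentil, M. Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001).
\bibitem[CW26]{CW} Z. Chen, S. Wang. High-dimensional ultra-log-concave distributions. arXiv:2609.23994.
\bibitem[DP13]{DPP} P. Dai Pra, G. Posta. Entropy decay for interacting systems via the Bochner--Bakry--\'Emery approach. \emph{Electron. J. Probab.} 18 (2013).
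\bibitem[DS08]{DS} S. Daneri, G. Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem[DHS23]{DHS} L. Dello Schiavo, R. Herry, K. Suzuki. Wasserstein geometry and Ricci curvature bounds for Poisson spaces. arXiv:2303.00398, version of March 2023.
\bibitem[EF18]{EF} M. Erbar, M. Fathi. Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature. \emph{J. Funct. Anal.} 274 (2018).
\bibitem[EHMT17]{EHMT} M. Erbar, C. Henderson, G. Menz, P. Tetali. Ricci curvature bounds for weakly interacting Markov chains. \emph{Electron. J. Probab.} 22 (2017).
\bibitem[EHS26]{EHS} M. Erbar, M. Huesmann, H. Stange. Non-local transport geometry for Papangelou point processes. arXiv:2611.22924.
\bibitem[EM12]{EM} M. Erbar, J. Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).
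\bibitem[FM16]{FM} M. Fathi, J. Maas. Entropic Ricci curvature bounds for discrete interacting systems. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem[GK06]{GK} N. Garcia, T. Kurtz. Spatial birth and death processes as solutions of stochastic equations. \emph{ALEA} 1 (2006).
\bibitem[G\"ob+26]{GJ} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.
\bibitem[HS25]{HS} M. Huesmann, H. Stange. Non-local Wasserstein geometry, gradient flows, and functional inequalities for stationary point processes. arXiv:2504.12047.
\bibitem[KKO13]{KKO} Y. Kondratiev, T. Kuna, N. Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.} 18 (2013).
\bibitem[KL05]{KL} Y. Kondratiev, E. Lytvynov. Glauber dynamics of continuous particle systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).
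\bibitem[LV09]{LV} J. Lott, C. Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.} 169 (2009).
\bibitem[Maa11]{Maa} J. Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261 (2011).
\bibitem[MP23]{MP} M. Michelen, W. Perkins. Analyticity for classical gasses via recursion. \emph{Comm. Math. Phys.} 399 (2023).
\bibitem[Mie13]{Mie} A. Mielke. Geodesic convexity of the relative entropy in reversible Markov chains. \emph{Calc. Var. Partial Differential Equations} 48 (2013).
\bibitem[Ped23]{Ped} F. Pedrotti. Contractive coupling rates and curvature lower bounds for Markov chains. arXiv:2308.00516.
\bibitem[Stu06]{Stu} K.-T. Sturm. On the geometry of metric measure spaces I. \emph{Acta Math.} 196 (2006).
\bibitem[Wir18]{Wir} M. Wirth. A noncommutative transport metric and symmetric quantum Markov semigroups as gradient flows of the entropy. arXiv:1808.05419.
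\bibitem[Wu00]{Wu} L. Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000).
\end{thebibliography}
\end{document}
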